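\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\de{\partial}

\begin{document}
\title{Interior local maxima of Morse index one solutions in convex domains of $\R^2$: a counterexample to the nonlinear hot spots conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the nonlinear hot spots conjecture in the plane. For every $k$ we construct a smooth uniformly convex domain $\Om\subset\R^2$, a smooth nonlinearity $f$ and a solution of
\[
-\Delta u=f(u)\ \hbox{ in }\Om,\qquad \de_\nu u=0\ \hbox{ on }\de\Om,
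\]
which has Morse index one and at least $k$ strict local maxima inside $\Om$. We also show that interior maxima of such solutions can never be spikes.
\end{abstract}

\section{Introduction and statement of the main results}
A classical theorem says that a convex domain with insulated boundary carries no stable pattern. To state it, consider the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u)&\hbox{in }\Om,\\
\de_\nu u=0&\hbox{on }\de\Om,
\end{cases}
\end{equation}
where $\Om$ is a bounded domain and $f$ is smooth. Let $\mu_1<\mu_2\le\dots$ be the Neumann eigenvalues of $-\Delta-f'(u)$, that is, the eigenvalues of the form
\begin{equation}\label{Q}
Q(\varphi)=\int_\Om|\nabla\varphi|^2-f'(u)\varphi^2,\qquad \varphi\in H^1(\Om).
\end{equation}
The Morse index $m(u)$ counts the negative ones.

\begin{theorem}[Casten--Holland \cite{CH}, Matano \cite{Ma}]\label{CHM}
If $\Om$ is smooth and convex, every nonconstant solution of \eqref{P} satisfies $m(u)\ge1$.
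\end{theorem}

For the Dirichlet problem in the plane, convexity and minimal Morse index determine the critical set. Cabr\'e and Chanillo \cite{CC} proved that a positive semi-stable solution has a single critical point, which is nondegenerate, if $\de\Om$ has positive curvature; see \cite{DGM} for nonnegative curvature. Grossi \cite{G} described the degenerate critical points of planar solutions, and showed that convexity cannot be weakened to star-shapedness (see also \cite{GG}).

By Theorem \ref{CHM}, the corresponding class for \eqref{P} is that of the solutions with $m(u)=1$. These are the solutions obtained by minimizing under one constraint, and they also arise as stable states of shadow systems (see \cite{NPY,Mi1}). If $f(u)=\lambda u$, they are exactly the eigenfunctions of the first positive Neumann eigenvalue, whose extrema are the subject of Rauch's \emph{hot spots} conjecture (see \cite{BB}). The following statement is due to Yanagida and is known as the \emph{nonlinear hot spots conjecture}; see the papers of Miyamoto \cite{Mi1,Mi2}.

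\begin{conjecture}\label{conj}
Let $\Om$ be convex. If a nonconstant solution of \eqref{P} has a critical point in $\Om$, then $m(u)\ge2$.
\end{conjecture}

The main known results are the following.
\begin{itemize}
\item For every $f$, Conjecture \ref{conj} is true in an interval, by Sturm's theory, and in a disc \cite{Mi1,Mi2}.
\item For linear $f$ in the plane, the hot spots property was proved for several classes of domains in \cite{BB,JN,JM}. The recent preprint \cite{O} excludes interior critical points in every smooth bounded simply connected planar domain.
\item For linear $f$, there are counterexamples in planar domains with holes \cite{BW} and in convex domains of large dimension \cite{dD}.
\end{itemize}
Thus the evidence for convex planar domains is all in favour of the conjecture. Our main result shows that it is false there, and that no bound on the number of interior maxima can replace it.

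\begin{theorem}\label{T1}
For every integer $k\ge1$ there exist a smooth bounded domain $\Om\subset\R^2$ whose boundary has positive curvature, a function $f\in C^\infty(\R)$ and a solution $u\in C^\infty(\overline\Om)$ of \eqref{P} such that
\begin{itemize}
\item[$i)$] $m(u)=1$,
\item[$ii)$] $u$ has at least $k$ strict local maximum points in $\Om$.
\end{itemize}
Moreover there are $G,\Phi\in C^\infty(\R)$ such that $u$ minimizes $\int_\Om\frac12|\nabla w|^2+G(w)$ among the functions $w\in H^1(\Om)$ with $\int_\Om\Phi(w)=\int_\Om\Phi(u)$ and $\|w-u\|_\infty$ small.
\end{theorem}

\begin{remark}
If $\epsilon$ is small, the same function has Morse index one in $\Om\times(0,\epsilon)^{N-2}$, by separation of variables. Hence Conjecture \ref{conj} holds in dimension $N$ if and only if $N=1$.
\end{remark}

\begin{remark}
The maxima in Theorem \ref{T1} are local. We do not decide whether the \emph{global} maximum of a solution with $m(u)=1$ in a convex planar domain must lie on the boundary. The nonlinearity is built together with the domain, and we do not exclude that $\mu_2=0$.
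\end{remark}

One might try to prove Theorem \ref{T1} by placing a spike inside the domain. The next statement, whose short proof adapts arguments of \cite{CH,Ma,LW}, shows that this is impossible.

\begin{proposition}\label{P1}
Let $\Om\subset\R^2$ be a smooth bounded domain whose boundary has positive curvature, and let $u$ be a nonconstant solution of \eqref{P} with $m(u)=1$. Then $Q(\varphi)>0$ for every $\varphi\in H^1_0(\Om)\setminus\{0\}$.
\end{proposition}

Let us explain the proof of Theorem \ref{T1}. We change sign and look for local minima. The domain has length $L\gg1$ and bounded width. Two transition layers run along it. The solution is close to $0$ in the band between them, and close to $1$ in the two chambers between the layers and the long sides. In the band it decays exponentially with the distance from the layers. It therefore has a local minimum wherever the width of the band has a local maximum.

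A weak source in each chamber bends the adjacent layer, by an amount that depends on the local width of that chamber. We let one chamber widen while the other narrows. The two layers then bend together, and the leading terms cancel in the width of the band. What is left can be made to oscillate by a perturbation of the boundary that is too small to destroy convexity.

Both layers are unstable, and it remains to hold them at the price of a single unstable direction. To this end we put a large negative bump at a corner of the domain, at one end of the band. The bump is a rescaled extremal of Nash's inequality. It has compact support and acts as a rigid obstacle, against which both layers rest. It is a minimizer under one constraint, and this accounts for the index. Finally we round the corners.

Several ingredients are borrowed. Long convex domains were used to disprove convexity of level sets in \cite{HNS,Z}, and a slightly bent ridge with many maxima appears in the nonconvex examples of \cite{GG}. We locate the layers by the method of \cite{MM,KS}. The link between exponential decay and distance goes back to \cite{V}.

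In Section \ref{s2} we collect the known results that we need. In Section \ref{s3} we choose the long sides of the domain and study the limit problem for the layers. In Section \ref{s4} we find the local minima, with the obstacle replaced by a Dirichlet condition. Theorem \ref{T1} is proved in Section \ref{s5} and Proposition \ref{P1} in Section \ref{s6}.

\section{Known results}\label{s2}
We write $P=(x,y)$, $B_r=B_r(0)$ and $s^\pm=\max\{\pm s,0\}$. Let $D$ be a domain and $O\subset\R^2$ an open set. We say that $z\in H^1(D)$ satisfies $-\Delta z\le g$ in $D\cap O$ \emph{in the Neumann sense} if $\int_D\nabla z\cdot\nabla\varphi\le\int_Dg\varphi$ for all nonnegative $\varphi\in H^1(D)$ that vanish outside a compact subset of $O$.

\begin{lemma}\label{moser}
Let $D\subset\R^2$ be a convex domain of diameter at most $M$ that contains a disc of radius one. Let $P\in\overline D$ and $0<r\le1$. If $-\Delta z\le M(1+|z|)$ in $D\cap B_r(P)$ in the Neumann sense, then
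\[
\sup_{D\cap B_{r/2}(P)}z\le C(M)\left(r^{-1}\|z^+\|_{L^2(D\cap B_r(P))}+r^2\right).
\]
\end{lemma}
\begin{proof}
This is Moser's iteration, see Theorem 8.17 in \cite{GT}. The cut-off functions need not vanish on $\de D$, and the Sobolev constants of $D$ depend only on $M$.
\end{proof}

We mostly apply this lemma to sequences with $z_n^+\to0$ in $L^2$. Letting first $n\to\infty$ and then $r\to0$, it gives $z_n^+\to0$ uniformly on slightly smaller sets, up to the Neumann boundary.

The second result is the usual dead core estimate.

\begin{lemma}\label{core}
Let $D$ be a convex domain, $P_0\in\overline D$ and $A=D\cap B_r(P_0)$. Let $z\in H^2(A)\cap C^1(\overline A)$ satisfy $\de_\nu z=0$ on $\de D\cap B_r(P_0)$. If $\Delta z\ge\frac12$ on $\{z>a\}$ and $z<a+\frac{r^2}8$ in $\overline A$, then $z(P_0)\le a$.
\end{lemma}
\begin{proof}
The function $\varphi=\left(z-a-\frac18|P-P_0|^2\right)^+$ vanishes near $\de B_r(P_0)$. By convexity,
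\[
\int_A|\nabla\varphi|^2=-\int_A\varphi\left(\Delta z-\tfrac12\right)-\frac14\int_{\de D\cap B_r(P_0)}\varphi\,(P-P_0)\cdot\nu\le0 .
\]
Hence $\varphi\equiv0$.
\end{proof}

The last result describes the obstacle. Let $J_0,J_1$ be the Bessel functions, let $j_*$ be the first positive zero of $J_1$, and put $\lambda_0=(j_*/6)^2$. Define
\begin{equation}\label{z0}
z_0(P)=\frac1{\lambda_0}\left(1-\frac{J_0(\sqrt{\lambda_0}\,|P|)}{J_0(j_*)}\right)\ \hbox{ in }B_6,\qquad z_0=0\ \hbox{ outside }B_6.
\end{equation}
Then $z_0\in C^1(\R^2)$, and in $B_6$ we have $z_0>0$ and $-\Delta z_0=\lambda_0z_0-1$.

\begin{lemma}\label{nash}
Let $K$ be an infinite sector with vertex at the origin and opening $\theta<\pi$. Set $N(z)=\int_K\frac12|\nabla z|^2+z$ and $m_0=\int_Kz_0^2$. Every nonnegative $z\in H^1(K)$ with bounded support satisfies
\[
N(z)\ge N(z_0)\left(\frac1{m_0}\int_Kz^2\right)^{2/3}.
\]
If $\int_Kz^2=m_0$ and $N(z)=N(z_0)$, then $z=z_0$.
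\end{lemma}
\begin{proof}
The relative perimeter of a bounded set $A\subset K$ is at least $\sqrt{2\theta|A|}$. Since $\theta<\pi$, equality holds only for the sets $K\cap B_r$ (see \cite{B,LP}). By the coarea formula, radial decreasing rearrangement in $K$ does not increase $N$, and it decreases $N$ strictly unless $z$ is already radial and nonincreasing. So we may assume that $z$ is of this kind, and integrate over $\R^2$ instead of $K$.

Put $\alpha=\int|\nabla z|^2$ and $\beta=\int z$. By the theorem of Carlen and Loss \cite{CL}, the quotient $\alpha\beta^2/(\int z^2)^2$ is minimized exactly by the multiples of the dilates and translates of $z_0$. Moreover $\frac12\alpha+\beta\ge\frac32(\alpha\beta^2)^{1/3}$, with equality if and only if $\alpha=\beta$.

For $z_0$, the equation gives $\alpha=\lambda_0\int z_0^2-\beta$ and the Pohozaev identity gives $\lambda_0\int z_0^2=2\beta$. Hence $\alpha=\beta$, and the inequality follows. Among the functions $a\,z_0(bP)$ with $a,b>0$, only $z_0$ has $\alpha=\beta$ and the same $L^2$ norm as $z_0$. This gives the equality case.
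\end{proof}

\section{Two one-dimensional problems}\label{s3}
From now on $k$ is fixed. We set
\[
\vartheta=\frac1{500(2\pi k)^2},\quad \gamma=\frac{\vartheta}{2(2\pi k)^2},\quad \rho=\frac\gamma{12},\quad \Lambda=\frac{101}2-\gamma,\quad R=6+\frac\pi3+\rho .
\]
Note that $7<R-\rho<R<8$.

The first problem gives the profile of a layer. Let
\[
W(s)=2s(1-s)\ \hbox{ for }0\le s\le1,\qquad W(s)=0\ \hbox{ for }s\ge1.
\]
Let $H(x)=\sin^2x$ on $[0,\frac\pi2]$, with $H=0$ for $x\le0$ and $H=1$ for $x\ge\frac\pi2$. Then $H'=\sqrt{2W(H)}$ and
\[
\sigma:=\int_\R H'^2=\int_0^1\sqrt{2W}=\frac\pi4,\qquad \int_0^1\frac{ds}{\sqrt{2W}}=\frac\pi2 .
\]
To force the presence of the layers we use a penalty, which will vanish on the final solution. Fix a smooth nondecreasing function $\chi$ such that $\chi=0$ on $(-\infty,\frac14]$, $\chi>0$ on $(\frac14,\infty)$ and $\chi=1$ on $[\frac12,\infty)$. Define
\[
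\Pi(x,s)=\begin{cases}
\chi(s)&\hbox{if }|x|<5,\\
\chi(1-s)&\hbox{if }R<|x|<R+5,\\
0&\hbox{otherwise,}
\end{cases}
\qquad\quad \mathcal I=\left[5-\tfrac\pi6,\,6+\rho\right].
\]

\begin{lemma}\label{slice}
Let $b\ge15$ and $h\in H^1(0,b)$ with $0\le h\le1$. Then
\[
e(h):=\int_0^b\frac12h'^2+W(h)+\Pi(x,h)\,dx\ge\sigma .
\]
Equality holds if and only if $h=H(\cdot-X)$ with $X\in\mathcal I$.
\end{lemma}
\begin{proof}
Let $a=\min_{[0,5]}h$. Since $W(s)+\chi(s)\ge s$ on $[0,1]$, we have $W(h)+\chi(h)\ge a+(W(h)-a)^+$ on $[0,5]$. Also $\sqrt{2W}\le1$ and
\[
\sqrt{2W}-\sqrt{2(W-a)^+}\le\frac{2a}{\sqrt{2W}}\quad\hbox{on }(0,1).
\]
Hence the contribution of $[0,5]$ to $e(h)$ is at least
\[
5a+\int_a^{h(5)}\sqrt{2(W-a)^+}\ge(4-\pi)a+\int_0^{h(5)}\sqrt{2W}.
\]
In the same way, with $a'=\min_{[R,R+5]}(1-h)$, the contribution of $[R,R+5]$ is at least $(4-\pi)a'+\int_{h(R)}^1\sqrt{2W}$. That of $[5,R]$ is at least $\int_{h(5)}^{h(R)}\sqrt{2W}$. Therefore $e(h)\ge\sigma+(4-\pi)(a+a')$.

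Suppose $e(h)=\sigma$. Then $h(x_0)=0$ and $h(x_1)=1$ for some $x_0<x_1$. Since $\frac12h'^2+W(h)\ge h'\sqrt{2W(h)}$, we get that $h'=\sqrt{2W(h)}$ on $(x_0,x_1)$, that $h'=0$ elsewhere, and that $\Pi(x,h)=0$. The first two conditions give $h=H(\cdot-X)$, and the third is then equivalent to $X\in\mathcal I$. The converse is immediate.
\end{proof}

The second problem gives the position of the layers. For $t\in[-1,1]$ let
\[
p_+(t)=50+t,\qquad p_-(t)=51-t+\vartheta\cos(2\pi kt),\qquad b_\pm(t)=6+\frac\pi2+\sqrt{2p_\pm(t)} .
\]
The functions $b_\pm$ will describe the long sides of the domain. We have $48\le p_\pm\le53$, so $17<b_\pm<18$. Moreover $2p_\pm|p_\pm''|\le\frac{106}{500}<(p_\pm')^2$, so \emph{$b_+$ and $b_-$ are concave}. We also note that
\begin{equation}\label{ppm}
\int_0^1(p_\pm-\Lambda)\,dt=\gamma,\qquad p_++p_--2\Lambda=\vartheta\cos(2\pi kt)+2\gamma .
\end{equation}
For $\delta\in(0,1)$ consider
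\[
\mathcal F_\pm(X)=\int_0^1\frac\sigma2X'^2+\delta\,\mathcal U\!\left(b_\pm-\frac\pi2-X\right)dt,\qquad \mathcal U(\ell)=\Lambda\left(\ell+\frac\pi4\right)-\frac{\ell^3}6,
\]
on the class
\[
\mathcal A=\{X\in H^1(0,1):\ X(t)\in\mathcal I\hbox{ for all }t,\ X(0)\ge6\}.
\]
Minimizers exist by the direct method. Put $t_j=\frac{2j-1}{2k}$ for $j=1,\dots,k$.

\begin{lemma}\label{string}
If $\delta$ is small, all minimizers $X_\pm$ of $\mathcal F_\pm$ in $\mathcal A$ are smooth on $[0,1]$ and satisfy $|X_\pm-6|\le\frac\rho4$. Moreover $g=\frac12(X_++X_-)$ satisfies
\begin{equation}\label{gap}
g(t_j)>g\left(t_j\pm\tfrac1{4k}\right),\qquad j=1,\dots,k.
\end{equation}
\end{lemma}
\begin{proof}
Write $X_\pm=6+z$ and $p=p_\pm$. Then
\[
\mathcal F_\pm(6+z)-\mathcal F_\pm(6)=\int_0^1\frac\sigma2z'^2+\delta A(t,z)\,dt,\qquad A(t,z)=(p-\Lambda)z-\frac{\sqrt{2p}}2z^2+\frac{z^3}6 .
\]
Let $c=z(0)\in[0,\rho]$. By \eqref{ppm} we have $\int_0^1A(t,c)\,dt\ge\gamma c-6c^2\ge\frac\gamma2c$. So minimality gives
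\[
\frac\sigma2\|z'\|_2^2+\frac{\delta\gamma}2c\le C\delta\|z-c\|_\infty\le C\delta\|z'\|_2 .
\]
Hence $\|z\|_\infty=O(\delta)$, and for small $\delta$ the values of $X_\pm$ are interior to $\mathcal I$. Thus $z$ is smooth and
\[
\sigma z''=\delta\,\de_zA(t,z)=\delta(p-\Lambda)+O(\delta^2),\qquad z'(1)=0.
\]
Integrating, we find $\sigma z'(0)=-\delta\gamma+O(\delta^2)\ne0$. The constraint at $t=0$ is therefore active, that is, $z(0)=0$.

It follows that $X_\pm=6+\delta\xi_\pm+O(\delta^2)$ uniformly, where $\sigma\xi_\pm''=p_\pm-\Lambda$ and $\xi_\pm(0)=\xi_\pm'(1)=0$. By \eqref{ppm},
\[
\sigma(\xi_++\xi_-)=\gamma\left(2-2\cos(2\pi kt)+t^2-2t\right).
\]
This is at least $3\gamma$ at $t_j$ and at most $2\gamma$ at $t_j\pm\frac1{4k}$, which gives \eqref{gap}.
\end{proof}

We fix such a $\delta$ for the rest of the paper.

\section{A mixed problem in a long convex domain}\label{s4}
For $L$ large we use the slow variable $t=(y-18L^{-2})/L$ and set
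\[
D_L=\left\{(x,y):\ y>L^{-2}|x|,\quad t<1,\quad -b_-(t)<x<b_+(t)\right\}.
\]
This domain is convex. In $B_7$ it coincides with the sector $K=\{y>L^{-2}|x|\}$, whose opening is less than $\pi$. For $0<t<1$ its section is the whole interval $(-b_-(t),b_+(t))$, while the part where $t\le0$ has area $O(L^{-2})$. Let $S=K\cap B_6$.

For $s\ge0$ put
\[
W_L^0(s)=W(s)+\frac{\delta\Lambda}{L^2}\min\{s,1\}-\frac{\sqrt\delta}L\min\{(s-1)^+,1\}.
\]
Let $\kappa=L^2$. We choose $W_L\in C^\infty(\R)$ such that
\begin{itemize}
\item[(W1)] $W_L(s)=\frac12\kappa^2s^2$ for $0\le s\le\kappa^{-2}$, and $W_L'\ge\frac12$ on $[\kappa^{-2},\frac18]$;
\item[(W2)] $|W_L'(s)|\le\min\{3,\kappa^2s\}$ for $s\ge0$, and $W_L'=0$ for $s\ge2$;
\item[(W3)] $|W_L-W_L^0|\le3L^{-4}$ on $[0,\infty)$;
\item[(W4)] $W_L'\le0$ on $(-\infty,0]$, and $W_L$ equals a constant $c_L$ on $(-\infty,-1]$.
\end{itemize}
On $[0,\infty)$ it suffices to take for $W_L'$ a smoothing of $\min\{\kappa^2s,(W_L^0)'(s)\}$.

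Let $V(x,s)=W_L(s)+\Pi(x,s)$. We minimize
\begin{equation}\label{E}
E(v)=\int_{D_L}\frac12|\nabla v|^2+V(x,v)\qquad\hbox{among }v\in H^1(D_L)\hbox{ with }v=0\hbox{ in }S.
\end{equation}
Minimizers exist, and by truncation they satisfy $0\le v\le2$. Outside $\overline{B_6}$ they solve $\Delta v=\de_sV(x,v)$ with the Neumann condition. Comparing $v$ with $(v-\epsilon\varphi)^+$, where $\varphi\ge0$, and letting $\epsilon\to0$, we also get
\begin{equation}\label{sub}
-\Delta v\le C\quad\hbox{in all of $D_L$, in the Neumann sense.}
\end{equation}
In this section $C$ does not depend on $L$.

\begin{proposition}\label{gamma}
Let $v_L$ be minimizers of \eqref{E} for a sequence $L\to\infty$. There are a subsequence and minimizers $X_\pm$ of $\mathcal F_\pm$ in $\mathcal A$ such that
\begin{equation}\label{conv}
\sup_{y_0}\int_{D_L\cap\{|x|<15,\ |y-y_0|<1\}}|v_L-v_L^*|^2\to0,
\end{equation}
where $v_L^*(x,y)=H(x-X_+(t))+H(-x-X_-(t))$, and $X_\pm(t)=X_\pm(0)$ for $t<0$.
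\end{proposition}
\begin{proof}
{\bf Upper bound.} Let $Y_+$ minimize $\mathcal F_+$, extend it as a constant to $t<0$, and let $\eta>0$ be small. Put
\[
X=Y_+(t)+\eta,\qquad \ell=b_+(t)-\frac\pi2-X,\qquad s=\left(x-X-\frac\pi2\right)^+ .
\]
For $x\ge0$ define
\[
w=H(x-X)+\frac{\sqrt\delta}L\left(\ell s-\frac{s^2}2\right).
\]
Define $w$ in the same way for $x\le0$, using a minimizer $Y_-$ of $\mathcal F_-$. Since $Y_\pm(0)\ge6$, we have $w=0$ in $S$ for $L$ large. On a half section with $0<t<1$, a direct computation gives
\[
\int_0^{b_+}\frac12w_x^2+W_L^0(w)+\Pi(x,w)=\sigma+\frac\delta{L^2}\,\mathcal U(\ell),\qquad
\int_0^{b_+}\frac12w_y^2=\frac{\sigma X'^2}{2L^2}+O(L^{-4}).
\]
We integrate in $y$, use (W3), and let first $L\to\infty$ and then $\eta\to0$. This yields
\begin{equation}\label{up}
\limsup_{L\to\infty}L\big(E(v_L)-2\sigma L\big)\le\min_{\mathcal A}\mathcal F_++\min_{\mathcal A}\mathcal F_- .
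\end{equation}

{\bf Compactness.} On $\Sigma_\pm=\{0<t<1,\ 0<x<b_\pm(t)\}$ define
\[
h_L^\pm(x,t)=\min\{v_L(\pm x,y),1\},\qquad \zeta_L^\pm(x,t)=\frac L{\sqrt\delta}\big(v_L(\pm x,y)-1\big)^+ .
\]
We omit the superscripts. Using (W3) and discarding the derivative $\de_t\zeta_L$, we obtain
\begin{equation}\label{low}
\begin{split}
L\big(E(v_L)-2\sigma L\big)\ge\sum_\pm\bigg\{&L^2\int_0^1\big(e(h_L(\cdot,t))-\sigma\big)dt\\
&+\int_{\Sigma_\pm}\frac12(\de_th_L)^2+\delta\Big(\Lambda h_L+\frac12(\de_x\zeta_L)^2-\zeta_L\Big)\bigg\}-o(1).
\end{split}
\end{equation}
By Lemma \ref{slice}, the only negative term in the braces is $-\delta\zeta_L$.

If $\zeta_L(\cdot,t)$ vanishes somewhere, the Poincar\'e inequality applies on that section. If it does not, then $h_L(\cdot,t)\equiv1$ and $e(h_L(\cdot,t))=5$, while $\zeta_L\le L/\sqrt\delta$. In both cases
\[
\int\zeta_L^2\,dx\le C\int(\de_x\zeta_L)^2dx+CL^2\big(e(h_L(\cdot,t))-\sigma\big).
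\]
So the negative term in \eqref{low} is bounded by a multiple of the square root of the positive ones. By \eqref{up}, all these terms are bounded.

Along a subsequence, $h_L\to h$ weakly in $H^1(\Sigma_\pm)$ and strongly in $L^2$. Likewise $\zeta_L\rightharpoonup\zeta$ and $\de_x\zeta_L\rightharpoonup\de_x\zeta$ in $L^2$. We may also assume that, for a.e. $t$, $h_L(\cdot,t)\to h(\cdot,t)$ in $L^2$ and $e(h_L(\cdot,t))\to\sigma$. By lower semicontinuity and Lemma \ref{slice},
\[
h(x,t)=H(x-X_\pm(t))\quad\hbox{with }X_\pm(t)\in\mathcal I .
\]
Since $X_\pm(t)=15-\frac\pi4-\int_0^{15}h\,dx$, we have $X_\pm\in H^1(0,1)$.

The maps $t\mapsto h_L(\cdot,t)\in L^2(0,15)$ are uniformly $\frac12$-H\"older continuous. Hence they converge uniformly on $[0,1]$. Together with $\int_{D_L}((v_L-1)^+)^2\le C/L$, this gives \eqref{conv}. Moreover $h_L(x,0)=0$ for $x^2+(18L^{-2})^2<36$. Therefore $X_\pm(0)\ge6$, and $X_\pm\in\mathcal A$.

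{\bf Lower bound.} From $\zeta_L(1-h_L)=0$ we get $\zeta(1-h)=0$. So $\zeta=0$ for $x<X_\pm+\frac\pi2$. With $\ell=b_\pm-\frac\pi2-X_\pm$, for a.e. $t$ we then have
\[
\int\Big(\frac12(\de_x\zeta)^2-\zeta\Big)dx\ge-\frac{\ell^3}6,\qquad \int h\,dx=\ell+\frac\pi4,\qquad \int(\de_th)^2dx=\sigma X_\pm'^2 .
\]
Thus the lower limit of the right hand side of \eqref{low} is at least $\mathcal F_+(X_+)+\mathcal F_-(X_-)$. By \eqref{up}, $X_+$ and $X_-$ are minimizers.
\end{proof}

We now locate the local minima. Consider the disjoint rectangles
\[
U_j=\left\{(x,y):\ |x|<5,\ |t-t_j|<\tfrac1{4k}\right\},\qquad j=1,\dots,k.
\]
For $L$ large, their closures lie in $D_L\setminus\overline{B_7}$.

\begin{proposition}\label{mixed}
If $L$ is large enough, every minimizer $v$ of \eqref{E} satisfies
\begin{equation}\label{ab}
\sup_{D_L\cap\{|x|\le\frac{11}2\}}v<\frac14,\qquad \inf_{D_L\cap\{R-\frac\rho4\le|x|\le14\}}v>\frac34,
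\end{equation}
and, for $j=1,\dots,k$,
\begin{equation}\label{c}
0<v<\kappa^{-2}\ \hbox{ in }\overline{U_j},\qquad \min_{\overline{U_j}}v<\min_{\de U_j}v .
\end{equation}
\end{proposition}
\begin{proof}
It is enough to prove the claims, for $L$ large, along any subsequence as in Proposition \ref{gamma}.

By Lemma \ref{string}, $v_L^*=0$ for $|x|\le6-\frac\rho4$. Also $v_L^*\ge c_1:=H(\frac\pi3+\frac\rho4)>\frac34$ for $|x|\ge R-\frac\rho2$. We apply Lemma \ref{moser} in the convex sets $D_L\cap\{|y-y_0|<5\}$, to $v_L$ in the first region (see \eqref{sub}) and to $c_1-v_L$ in the second. By \eqref{conv}, this gives \eqref{ab}.

The penalty therefore vanishes, and
\begin{equation}\label{eqv}
\Delta v_L=W_L'(v_L)\le\kappa^2v_L\quad\hbox{in }D_L\setminus\overline{B_6}.
\end{equation}
In particular $v_L>0$ there, by the strong maximum principle. Since $|\Delta v_L|\le3$, interior gradient estimates and \eqref{conv} give
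\begin{equation}\label{unif}
v_L-v_L^*\to0\quad\hbox{uniformly in }\{|x|\le14,\ 7\le y\le L-1\}.
\end{equation}
By \eqref{unif}, (W1) and Lemma \ref{core}, we have $v_L\le\kappa^{-2}$ in a neighborhood of $\overline{U_j}$. There $\Delta v_L=\kappa^2v_L>0$, so the inequality is strict. This is the first part of \eqref{c}.

For $P=(x,y)\in\overline{U_j}$ let
\[
d(P)=\min\{X_+(t)-x,\ X_-(t)+x\}
\]
be the horizontal distance from the layers. Then $0<d(P)\le g(t)$, and $d(P)\le2$ if $|x|=5$. Let $P_j$ be the point with $t=t_j$ and $x=\frac12(X_+(t_j)-X_-(t_j))$, and put $d_j=d(P_j)=g(t_j)$. By \eqref{gap} there is $\eta\in(0,\frac1{20})$, independent of $L$, such that
\[
d(P)\le d_j-5\eta\quad\hbox{on }\de U_j.
\]

{\bf Estimate at $P_j$.} The functions $X_\pm(t)$ vary by $O(1/L)$ on discs of bounded radius. So $v_L\to0$ uniformly in $B_{d_j}(P_j)$, by \eqref{unif}. Lemma \ref{core} gives $v_L\le\kappa^{-2}$, and hence $\Delta v_L=\kappa^2v_L$, in $B_{d_j-\eta}(P_j)$. We compare $v_L$ with the radial solution $I_0(\kappa|P-P_j|)$, where $I_0$ is the modified Bessel function. This gives
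\begin{equation}\label{in}
v_L(P_j)\le\frac1{I_0(\kappa(d_j-\eta))}\le Ce^{-\kappa(d_j-2\eta)} .
\end{equation}

{\bf Estimate on $\de U_j$.} Let $P\in\de U_j$. Move from $P$ horizontally towards the nearest layer by the distance $d(P)+2\eta$, and call $P'$ the point reached. By \eqref{unif}, $v_L\ge c_2:=\frac12H(\frac\eta2)$ in $B_\eta(P')$ for $L$ large, uniformly in $P$.

Let $r$ denote the distance from $P'$, and put $r_1=d(P)+3\eta$ and $\kappa'=\kappa+\frac1\eta$. The function
\[
\phi=c_2\big(e^{-\kappa'r}-e^{-\kappa'r_1}\big)
\]
satisfies $\Delta\phi\ge\kappa^2\phi$ in the annulus $\eta<r<r_1$. This annulus lies in $D_L\setminus\overline{B_6}$, and $\phi\le v_L$ on its boundary. By \eqref{eqv} and the maximum principle,
\begin{equation}\label{out}
v_L(P)\ge c_2\big(1-e^{-\kappa'\eta}\big)e^{-\kappa'(d(P)+2\eta)}\ge C^{-1}e^{-\kappa(d_j-3\eta)} .
\end{equation}
Since $\kappa\to\infty$, \eqref{in} and \eqref{out} give the second part of \eqref{c}.
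\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}
We fix $L$ as in Proposition \ref{mixed} and write $D=D_L$. In this section we replace the condition $v=0$ in $S$ by an integral constraint, and at the same time we smooth the domain. There is a new large parameter $n$, and $C$ does not depend on it.

Let $\psi_n\in C^\infty(\R)$ be convex, with $\psi_n(s)=0$ for $s\ge0$ and $\psi_n(s)=-s-n^{-2}$ for $s\le-2n^{-2}$. Then
\begin{equation}\label{psi}
-1\le\psi_n'\le0,\qquad s^--n^{-2}\le\psi_n(s)\le s^- .
\end{equation}
We add a second penalty by setting
\[
V_n(P,s)=V(x,s)+n^2\psi_n(s+1)\mathbf 1_{\{|P|>7\}} .
\]
Note that $V_n\ge-1$, and that $\de_sV_n\le0$ for $s\le0$. For a set $A$ let
\[
\mathcal E_n(u;A)=\int_A\frac12|\nabla u|^2+V_n(P,u)+n\psi_n(u).
\]
Let $u\in H^1(D)$ and $z=\psi_n(u)/n$. By (W4) and \eqref{psi},
\begin{equation}\label{split}
\mathcal E_n(u;D)\ge E(u^+)+c_L\big|D\cap\{u\le-1\}\big|+n^2\int_D\Big(\frac12|\nabla z|^2+z\Big).
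\end{equation}

Fix a minimizer $v_0$ of \eqref{E}. Let $w_n\in H^1(\R^2)$ be an extension of $(v_0-nz_0)|_D$, with $z_0$ as in \eqref{z0}. Choose a smooth convex domain $\Om_n\supset\overline D$ whose boundary has positive curvature. We take it inside the $\frac1n$-neighborhood of $D$, and so close to $D$ that
\[
|\Om_n\setminus D|\le n^{-3},\qquad \int_{\Om_n\setminus D}w_n^2\le n^{-3},\qquad \mathcal E_n(w_n;\Om_n\setminus D)\le n^{-3}.
\]
With the notation of Lemma \ref{nash}, \eqref{psi} gives
\begin{equation}\label{mn}
m_n:=\int_{\Om_n}\psi_n(w_n)^2=n^2\big(m_0+O(n^{-3})\big).
\end{equation}
Let $u_n$ minimize $\mathcal E_n(\cdot\,;\Om_n)$ in $H^1(\Om_n)$ under the single constraint
\begin{equation}\label{con}
\int_{\Om_n}\psi_n(u)^2=m_n .
\end{equation}
A minimizer with $u_n\le2$ exists. Indeed, replacing $u$ by $\min\{u,2\}$ preserves \eqref{con} and does not increase the energy, and \eqref{con} bounds $u^-$ in $L^2$. Comparing with $w_n$, we have
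\begin{equation}\label{comp}
\mathcal E_n(u_n;\Om_n)\le n^2N(z_0)+c_L|S|+E(v_0)+n^{-3}.
\end{equation}
For some $\lambda_n\in\R$,
\begin{equation}\label{EL}
\begin{cases}
-\Delta u_n+\de_sV_n(P,u_n)+n\psi_n'(u_n)=\lambda_n\psi_n(u_n)\psi_n'(u_n)&\hbox{in }\Om_n,\\
\de_\nu u_n=0&\hbox{on }\de\Om_n .
\end{cases}
\end{equation}
By elliptic regularity, $u_n\in W^{2,q}(\Om_n)$ for every $q<\infty$. Put $z_n=\psi_n(u_n)/n$.

\begin{lemma}\label{peg}
We have $0\le\lambda_n\le C$ and $0\le z_n\le C$, and $z_n\to z_0$ in $L^2(D)$. For $n$ large,
\begin{equation}\label{supp}
z_n\le n^{-3},\quad\hbox{that is}\quad u_n\ge-2n^{-2},\qquad\hbox{in }\overline{\Om_n}\setminus B_{13/2}.
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{comp} and $\psi_n(s)\le\psi_n(s+1)+1$ we get
\begin{equation}\label{rough}
\int_{\Om_n}|\nabla u_n|^2+n\int_{\Om_n}\psi_n(u_n)+n^2\int_{\Om_n\setminus B_7}\psi_n(u_n)\le Cn^2 .
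\end{equation}
Testing \eqref{EL} with $-\psi_n(u_n)$ gives
\[
\lambda_n\int_{\Om_n}\psi_n^2|\psi_n'|=\int_{\Om_n}|\psi_n'||\nabla u_n|^2+|\de_sV_n|\psi_n+n|\psi_n'|\psi_n ,
\]
where all functions are evaluated at $u_n$. The right hand side is at most $Cn^2$, by \eqref{rough}. The integral on the left is at least $m_n-Cn^{-4}$. Hence $0\le\lambda_n\le C$.

Since $\psi_n''\ge0$ and $\psi_n'\,\de_sV_n\ge0$, equation \eqref{EL} implies
\begin{equation}\label{zn}
-\Delta z_n\le\psi_n'(u_n)^2(\lambda_nz_n-1)\ \hbox{ in }\Om_n,\qquad \de_\nu z_n=0\ \hbox{ on }\de\Om_n .
\end{equation}
By \eqref{mn} and Lemma \ref{moser}, $z_n\le C$. Consequently
\begin{equation}\label{mass}
\int_Dz_n^2=m_0+O(n^{-3}).
\end{equation}
By \eqref{rough}, $z_n$ is bounded in $H^1(D)$, and any weak limit $z$ vanishes outside $B_7$. So $z$ extends by zero to $K$. By \eqref{mass}, $\int_Kz^2=m_0$. By \eqref{split} and \eqref{comp}, $N(z)\le N(z_0)$. Lemma \ref{nash} then gives $z=z_0$.

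In particular $\|z_n\|_{L^2(\Om_n\setminus B_6)}\to0$. By Lemma \ref{moser}, $z_n\to0$ uniformly in $\overline{\Om_n}\setminus B_{25/4}$. At the points of this set where $z_n>n^{-3}$ we have $\psi_n'(u_n)=-1$, so \eqref{zn} gives $\Delta z_n\ge\frac12$ for $n$ large. Lemma \ref{core}, with $r=\frac14$, proves \eqref{supp}.
\end{proof}

\begin{lemma}\label{final}
For some large $n$, the function $u_n$ satisfies
\begin{equation}\label{inactive}
u_n<\tfrac14\ \hbox{ if }|x|\le5,\qquad u_n>\tfrac34\ \hbox{ if }R\le|x|\le R+5,\qquad u_n>-1\ \hbox{ if }|P|\ge7
\end{equation}
in $\overline{\Om_n}$, and \eqref{c} holds with $u_n$ in place of $v$.
\end{lemma}
\begin{proof}
By \eqref{supp}, the function $(z_n-n^{-3})^+|_D$ extends by zero to $K$. Applying Lemma \ref{nash} to it and using \eqref{mass}, we obtain
\[
\int_D\Big(\frac12|\nabla z_n|^2+z_n\Big)\ge N(z_0)-Cn^{-3}.
\]
Together with \eqref{split} and \eqref{comp}, this gives
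\[
E(u_n^+)+c_L\big|D\cap\{u_n\le-1\}\big|\le E(v_0)+c_L|S|+o(1).
\]
Since $z_0>0$ in $S$, we have $u_n\to-\infty$ in measure in $S$. Therefore $\limsup E(u_n^+)\le E(v_0)$. Along a subsequence, $u_n^+$ converges weakly in $H^1(D)$ and strongly in $L^2(D)$ to a function $v$ that vanishes in $S$. So $v$ is a minimizer of \eqref{E}, and it satisfies \eqref{ab} and \eqref{c}.

By \eqref{EL} and Kato's inequality, $-\Delta u_n^+\le C$ in $\Om_n$ in the Neumann sense. By \eqref{supp},
\[
-\Delta u_n=-\de_sV(x,u_n)+n|\psi_n'(u_n)|(1-\lambda_nz_n)\ge-C\quad\hbox{in }\Om_n\setminus B_{13/2}.
\]
Let $a<\frac14$ and $a'>\frac34$ be the supremum and the infimum in \eqref{ab}. Recall that $u_n\le2$ and $|\Om_n\setminus D|\to0$. Lemma \ref{moser}, applied to $u_n^+-a$ and to $a'-u_n$, gives the first two inequalities in \eqref{inactive}. The third follows from \eqref{supp}.

Finally we apply Lemma \ref{moser} to $u_n^+-v$ and to $v-u_n$ near $\overline{U_j}$. It shows that $u_n\to v$ uniformly in $\overline{U_j}$, so \eqref{c} passes to $u_n$.
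\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Fix $n$ as in Lemma \ref{final}. Set $\Om=\Om_n$, $u=-u_n$ and
\[
G(s)=W_L(-s)+n\psi_n(-s),\qquad \Phi(s)=\frac12\psi_n(-s)^2,\qquad f=\lambda_n\Phi'-G' .
\]
By \eqref{inactive}, both penalties vanish on all functions uniformly close to $u_n$. So \eqref{EL} says that $u$ solves the autonomous problem \eqref{P}, and hence $u\in C^\infty(\overline\Om)$. For the same reason, $u$ has the minimizing property stated in the theorem.

{\bf The Morse index.} By \eqref{con}, $\Phi'(u)\not\equiv0$. Let $\varphi\in C^1(\overline\Om)$ satisfy $\int_\Om\Phi'(u)\varphi=0$. The implicit function theorem gives a curve
\[
w_\tau=u+\tau\varphi+r(\tau)\Phi'(u),\qquad r(\tau)=O(\tau^2),
\]
along which $\int_\Om\Phi(w_\tau)$ is constant. The functional $\int_\Om\frac12|\nabla w|^2+G(w)-\lambda_n\Phi(w)$ is stationary at $u$, and along this curve it has a local minimum at $\tau=0$. Hence $Q(\varphi)\ge0$.

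By density, $Q\ge0$ on a closed hyperplane of $H^1(\Om)$. Thus $m(u)\le1$. Since $u$ is not constant, Theorem \ref{CHM} gives $m(u)=1$.

{\bf The local maxima.} By Lemma \ref{final} and (W1), $\Delta u_n=\kappa^2u_n>0$ in $U_j$. In particular $u_n$ is real analytic and nonconstant there. Let $Z$ be the set of points where $u_n$ attains its minimum over $\overline{U_j}$. By Lemma \ref{final}, $Z$ is a compact analytic subset of $U_j$. It is therefore a finite graph whose vertices have even degree (see \cite{S}).

If $Z$ were infinite, it would contain a Jordan curve. Inside that curve the strictly subharmonic function $u_n$ would be smaller than its minimum, which is absurd. So $Z$ is finite, and its points are strict local maxima of $u$. The rectangles $U_1,\dots,U_k$ are disjoint and contained in $\Om$, and the theorem follows.
\end{proof}

\section{Absence of interior spikes}\label{s6}
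\begin{proof}[\bf Proof of Proposition \ref{P1}]
The derivatives $u_x$ and $u_y$ solve $-\Delta w=f'(u)w$. If $\mathcal K$ denotes the curvature of $\de\Om$, the Neumann condition gives
\begin{equation}\label{reilly}
Q(u_x)+Q(u_y)=\frac12\int_{\de\Om}\de_\nu|\nabla u|^2=-\int_{\de\Om}\mathcal K|\nabla u|^2 .
\end{equation}
Suppose first that $\nabla u\equiv0$ on $\de\Om$. Then $u$ is constant on $\de\Om$. So $u_x$ is a nonzero element of $H^1_0(\Om)$ with zero mean, and it changes sign. Hence the second Dirichlet eigenvalue of $-\Delta-f'(u)$ is nonpositive. Each Neumann eigenvalue is strictly smaller than the corresponding Dirichlet one, so $\mu_2<0$. This contradicts $m(u)=1$.

Therefore \eqref{reilly} is negative, and we may assume that $Q(u_x)<0$. Let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta-f'(u)$, and suppose that $Q(\phi)\le0$. The functions $u_x$ and $\phi$ are orthogonal with respect to $Q$, and so they are linearly independent. Choose $w=a\phi+bu_x\not\equiv0$ orthogonal in $L^2$ to the first Neumann eigenfunction. Then
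\[
0\le\mu_2\|w\|_2^2\le Q(w)=a^2Q(\phi)+b^2Q(u_x)\le0 .
\]
It follows that $b=0$ and that $\phi$ is a Neumann eigenfunction. This contradicts the Hopf Lemma.
\end{proof}

We end with a consequence that applies, with $c=1$, to the positive solutions of $-d\Delta u+u=u^p$ studied in \cite{LNT}.

\begin{corollary}
Under the assumptions of Proposition \ref{P1}, suppose that $f(s)\le(s-c)f'(s)$ for $s>c$. Then the closure of every component of $\{u>c\}$ meets $\de\Om$.
\end{corollary}
\begin{proof}
If a component $A$ were compactly contained in $\Om$, then $\varphi=(u-c)\mathbf 1_A$ would belong to $H^1_0(\Om)$. It would satisfy $Q(\varphi)=\int_Af(u)(u-c)-f'(u)(u-c)^2\le0$, against Proposition \ref{P1}.
\end{proof}

\end{document}
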